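\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\widetilde O}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rd}{\mathrm{d}}

\title{Fluctuations of last-passage percolation and the log-gamma polymer\\ under upper-tail conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider exponential last-passage percolation and the log-gamma polymer, conditioned on an upper large deviation at one point at distance of order $N$. Throughout the region where the conditional limit shape is piecewise linear, we approximate the field by an explicit function of two independent Brownian bridges, with uniform error $N^{1/3+\epsilon}$. In the other regions and along their boundaries, we couple the field to unconditioned models with boundary sources. For last-passage percolation, this proves the fluctuation conjecture of Baik, Cordaro, and Tripathi, and gives convergence to the narrow-wedge and half-Brownian KPZ fixed points jointly in space and time. The proof is based on an exact reversal formula for the conditional law and a comparison with a model that has one modified column.
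\end{abstract}

\section{Introduction and main results}\label{sec:introduction}

\subsection{Solvable lattice models and upper-tail conditioning}\label{sec:background}

Exponential last-passage percolation (LPP) and the log-gamma polymer \cite{Sep12} are basic solvable models in the Kardar--Parisi--Zhang (KPZ) universality class, at zero and positive temperature respectively. At distance $N$, both have GUE Tracy--Widom fluctuations of order $N^{1/3}$ \cite{Joh00,BCD21} and upper large deviations of speed $N$ \cite{Joh00,GS13}. The rescaled last-passage times converge to the KPZ fixed point \cite{MQR21} and to the directed landscape \cite{DOV22,DV21}. In this paper, we ask how the whole field fluctuates when an upper large deviation is imposed at one point.

For the KPZ fixed point, this question has been studied before the conditioning time \cite{LW24}, near the conditioning point \cite{LZ25}, and at later times \cite{NZ26}. Conditional spatial profiles were obtained in \cite{GH22}, and conditioned geodesics were studied in \cite{BG23,GHZ23}. Recently, Liu, Liu, and Ying \cite{LLY26} found the half-Brownian KPZ fixed point at the edge of the affected region. In their analysis, the conditioning point contributes to the multipoint formula exactly the factor that one critical column contributes to LPP. That observation is the starting point of the present work.

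For exponential LPP, Baik, Cordaro, and Tripathi \cite{BCT25} divided the quadrant into three regions, which we call outer, middle, and inner; see Figure~\ref{fig:regions}. Their Conjecture~1.6 has three parts:
\begin{enumerate}[(a)]
\item In the inner region, the fluctuations are Tracy--Widom.
\item In the middle region, they have order $N^{1/2}$ and are described jointly by two independent Brownian bridges, one for each side of the segment from the origin to the conditioning point. The same two bridges describe the field near this segment.
\item In the outer region, the fluctuations are Tracy--Widom.
\end{enumerate}
They also predicted that (a) and (c) extend to convergence to the KPZ fixed point. They proved the multipoint limit near the segment, and the case of (b) with two points on the same side, both southwest of the conditioning point. Baik and Tripathi \cite{BT26} then proved (a), the one-point case of (b), and one-point Baik--Ben Arous--P\'ech\'e limits on the boundaries between the regions. Both papers use steepest descent in the multipoint formula of \cite{Liu22}. They leave open part (c), the full statement of (b), and the process limits on the scale $N^{1/3}$. The flat geometry is considered in \cite{DS26}.

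Our main contribution is a proof of these remaining statements. The argument uses no multipoint formula, and it also proves (a)--(c) for the log-gamma polymer.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=2.2,font=\small]
\fill[black!12] (0,0)--(2,.82)--(2,1.41)--(1,1)--(1.41,2)--(.82,2)--cycle;
\fill[black!30] (1,1)--(2,1.41)--(2,2)--(1.41,2)--cycle;
\draw[->] (0,0)--(2.1,0); \draw[->] (0,0)--(0,2.1);
\draw (0,0)--(2,.82) node[right] {$\tau_+=0$};
\draw (1,1)--(2,1.41) node[right] {$\tau_+=1$};
\draw (0,0)--(.82,2) node[above] {$\tau_-=0$};
\draw (1,1)--(1.41,2) node[above] {$\tau_-=1$};
\draw[dotted] (0,0)--(1,1);
\draw[dashed] (0,1)--(1,1)--(1,0);
\draw[very thick] (.41,1)--(1,1)--(1,.41);
\fill (1,1) circle[radius=.02] node[below right] {$M$};
\node at (1.55,.25) {outer}; \node at (.3,1.55) {outer};
\node at (1.58,.93) {middle}; \node at (1.65,1.65) {inner};
\end{tikzpicture}
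\caption{The three regions. Along the two thick segments, the conditioned field is close to a pair of independent random walk bridges.}
\label{fig:regions}
\end{figure}

We treat the two models together, with the following notation:
\[
\begin{array}{l|c|c|c|c}
 & x\oplus y & \phi(x) & \psi(\theta) & \mu\\ \hline
\text{LPP} & \max(x,y) & \mathbf 1_{\{x\ge0\}} & -\log\theta & 1\\
\text{polymer} & \log(e^x+e^y) & \exp(-e^{-x}) & \log\Gamma(\theta) & \text{any positive number}
\end{array}
\]
For $\theta>0$, let $\nu_\theta(\rd x)=e^{-\theta x-\psi(\theta)}\phi(x)\,\rd x$. This probability measure has mean $\lambda(\theta):=-\psi'(\theta)$ and variance $\psi''(\theta)$. Under $\prob$, the weights $\omega_v$, $v\in\Z_{\ge1}^2$, are independent with law $\nu_\mu$. Set
\[
F(v):=\bigoplus_{\Pi:(1,1)\to v}\ \sum_{u\in\Pi}\omega_u,
\]
where $\Pi$ runs over up-right paths. We call $F$ the passage time in both models. For $v=(i,j)$ and $0<\theta<\mu$, define
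\[
h_\theta(v):=i\lambda(\theta)+j\lambda(\mu-\theta),\qquad
g(v):=\inf_\theta h_\theta(v),\qquad
s_\theta:=\frac{\psi''(\theta)}{\psi''(\mu-\theta)},\qquad
\pi_\theta(v):=j-s_\theta i.
\]
The function $g$ is the unconditioned limit shape, and $s_\theta$ is decreasing in $\theta$. For $i,j>0$, the infimum is attained at the unique $\theta=\theta(v)$ with $s_\theta=j/i$.

Fix $a,b>0$ and $\ell>g(a,b)$. Let $M=(m,n)$ and $T$ depend on $N$, with $(M,T)/N\to(a,b,\ell)$, and write
\[
\prob_N:=\prob(\,\cdot\mid F(M)=T).
\]
Let $z<w$ be the two solutions of $h_\theta(M)=T$. They depend on $N$, converge as $N\to\infty$, and satisfy $s_w<n/m<s_z$.

The following heuristic identifies the limit. There are two ways to make the value $T$ typical by changing a single line of weights: give the first column the law $\nu_{\mu-w}$, or give the first row the law $\nu_z$. The column produces the plane $h_w$, and its random walk fluctuations travel along lines of slope $s_w$. The row does the same with $h_z$ and $s_z$. In view of \cite{LLY26}, the conditioned field should look like the first model below the segment from $0$ to $M$, and like the second above it. Fixing $F(M)$ turns both walks into bridges.

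Accordingly, set
\[
\tau_+(v):=\frac{\pi_w(v)}{\pi_w(M)},\quad
\tau_-(v):=\frac{\pi_z(v)}{\pi_z(M)},\quad
\sigma_+^2:=n\psi''(\mu-w)-m\psi''(w),\quad
\sigma_-^2:=m\psi''(z)-n\psi''(\mu-z).
\]
Both $\sigma_\pm$ have order $N^{1/2}$. The outer, middle, and inner regions are the sets on which $\min(\tau_+,\tau_-)$ lies in $(-\infty,0)$, $[0,1]$, and $(1,\infty)$. Let $B_+,B_-$ be independent standard Brownian bridges, extended by zero outside $[0,1]$, and define
\[
\Phi_+(v):=h_w(v)+\sigma_+B_+(\tau_+(v)),\qquad
\Phi_-(v):=h_z(v)+\sigma_-B_-(\tau_-(v)).
\]
Throughout, ``with high probability'' means with probability tending to one as $N\to\infty$.

\begin{thm}\label{thm:main}
Consider either model, and fix $K,\epsilon>0$. The field $F$ under $\prob_N$ can be coupled with $(B_+,B_-)$ so that, with high probability,
\[
\bigl|F(v)-\min\{\Phi_+(v),\Phi_-(v)\}\bigr|\le N^{1/3+\epsilon}
\]
for all lattice points $v\in[1,KN]^2$ in the middle region.
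\end{thm}

\subsection{Comparison with boundary sources}\label{sec:sources}

For $\beta,\gamma\in(0,\infty]$, add independent weights of law $\nu_\beta$ at the points $(i,0)$, $i\ge1$, and of law $\nu_\gamma$ at the points $(0,j)$, $j\ge1$. The origin has weight zero, and $\nu_\infty$ is the point mass at $-\infty$, which represents an absent source. Let $G_{\beta,\gamma}(v)$ be the passage time from the origin to $v$ in this unconditioned environment.

\begin{thm}\label{thm:sources}
Consider either model, fix $K>1$, and let $\cV:=[N/K,KN]^2\cap\Z^2$. Let $F$ have law $\prob_N$.
\begin{enumerate}[(i)]
\item There is a coupling such that, with high probability,
\[
|F(v)-G_{\infty,\mu-w}(v)|\le N^{1/4}\qquad\text{for all $v\in\cV$ with }\tau_+(v)\le KN^{-1/3}.
\]
The same holds with $G_{z,\infty}$ and $\tau_-$ in place of $G_{\infty,\mu-w}$ and $\tau_+$.
\item There is a coupling such that, with high probability,
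\[
|F(M+v)-T-G_{w,\mu-z}(v)|\le1\qquad\text{for all $v\in\cV$ with }\min(\tau_+(v),\tau_-(v))\ge-KN^{-1/3}.
\]
\item If $r=o(N)$, the total variation distance between the laws of
\[
\bigl(T-F(M-v)\bigr)_{v\in\{0,\ldots,r\}^2}\qquad\text{and}\qquad\bigl(G_{z,\mu-w}(v)\bigr)_{v\in\{0,\ldots,r\}^2}
\]
tends to zero.
\end{enumerate}
\end{thm}

\subsection{Gaussian, narrow-wedge, and half-Brownian limits}\label{sec:limits}

In this subsection $(M,T)=N(a,b,\ell)+O(1)$, and the conditioning is on either $\{F(M)=T\}$ or $\{F(M)>T\}$. Write $\bar z,\bar w,\bar\sigma_\pm,\bar\tau_\pm(p)$ for the limits of $z,w,N^{-1/2}\sigma_\pm,\tau_\pm(Np)$, and let $\bar\tau=\min(\bar\tau_+,\bar\tau_-)$. Set $\chi(p):=(\frac12\partial_\theta^2h_\theta(p))^{1/3}$, evaluated at $\theta=\theta(p)$. Arguments of $F$ are rounded up.

\begin{cor}\label{cor:conjecture}
The following hold in both models, for $p\in(0,\infty)^2$.
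\begin{enumerate}[(a)]
\item If $\bar\tau(p)>1$ and $p'=p-(a,b)$, then $(F(Np)-\ell N-Ng(p'))/(\chi(p')N^{1/3})$ converges to the GUE Tracy--Widom law.
\item Jointly in finite-dimensional distributions, for $0<\bar\tau(p)<1$, $0<t<1$, and $q\in\R^2$,
\begin{align*}
N^{-1/2}\bigl(F(Np)-Nh_{\bar w}(p)\bigr)&\Longrightarrow\bar\sigma_+B_+(\bar\tau_+(p))\qquad\text{for $p$ below the line }\R(a,b),\\
N^{-1/2}\bigl(F(Np)-Nh_{\bar z}(p)\bigr)&\Longrightarrow\bar\sigma_-B_-(\bar\tau_-(p))\qquad\text{for $p$ above this line},\\
N^{-1/2}\bigl(F(tM+N^{1/2}q)-t\ell N\bigr)&\Longrightarrow\min\{h_{\bar w}(q)+\bar\sigma_+B_+(t),\ h_{\bar z}(q)+\bar\sigma_-B_-(t)\}.
\end{align*}
\item If $\bar\tau(p)<0$, then $(F(Np)-Ng(p))/(\chi(p)N^{1/3})$ converges to the GUE Tracy--Widom law.
\end{enumerate}
\end{cor}

\begin{rmk}
For LPP, this is \cite[Conjecture~1.6]{BCT25}. Indeed, with $\mathsf D=\ell^2-2(a+b)\ell+(a-b)^2$,
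\[
\bar w,\bar z=\frac{\ell+a-b\pm\sqrt{\mathsf D}}{2\ell},\qquad
\bar\sigma_\pm^2=\frac{\sqrt{\mathsf D}}{2ab}\Bigl((a+b)\ell-(a-b)^2\pm(a-b)\sqrt{\mathsf D}\Bigr).
\]
Moreover, $\bar\tau_+(ax,by)=(\mathsf my-x)/(\mathsf m-1)$ and $\bar\tau_-(ax,by)=(\mathsf mx-y)/(\mathsf m-1)$, where $\mathsf m=(\ell-a-b+\sqrt{\mathsf D})/(\ell-a-b-\sqrt{\mathsf D})$. The constants $\bar\sigma_\pm$ are denoted by $\sqrt2\sigma\mathsf c_\pm$ in that paper.
\end{rmk}

We next state the process limits for LPP. For $p=(x,y)\in(0,\infty)^2$, $\alpha\in\R$, and $t>0$, put
\[
v_N(\alpha,t):=tNp+\alpha N^{2/3}\frac{2(xy)^{1/6}}{(\sqrt x+\sqrt y)^{1/3}}\,(\sqrt x,-\sqrt y),
\]
\[
\cH_N^{\mathrm{out}}(\alpha,t):=\frac{F(v_N(\alpha,t))-tNg(p)}{\chi(p)N^{1/3}},\qquad
\cH_N^{\mathrm{in}}(\alpha,t):=\frac{F(M+v_N(\alpha,t))-T-tNg(p)}{\chi(p)N^{1/3}}.
\]
Let $\mathcal L$ be the directed landscape and $\mathrm B$ an independent Brownian motion with $\mathrm{Var}(\mathrm B(s))=2s$. The narrow-wedge and half-Brownian KPZ fixed points are
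\[
\cH^{\mathrm{NW}}(\alpha,t)=\mathcal L(0,0;\alpha,t),\qquad
\cH^{\mathrm{hB}}(\alpha,t)=\sup_{s\ge0}\{\mathrm B(s)+\mathcal L(-s,0;\alpha,t)\}.
\]

\begin{cor}\label{cor:fixed-point}
For LPP, the following limits hold in finite-dimensional distributions on $\R\times(0,\infty)$:
\[
\cH_N^{\mathrm{out}}(\alpha,t)\Longrightarrow
\begin{cases}
\cH^{\mathrm{NW}}(\alpha,t),& y/x\notin[s_{\bar w},s_{\bar z}],\\
\cH^{\mathrm{hB}}(\alpha,t),& y/x=s_{\bar w},\\
\cH^{\mathrm{hB}}(-\alpha,t),& y/x=s_{\bar z},
\end{cases}
\qquad
\cH_N^{\mathrm{in}}(\alpha,t)\Longrightarrow
\begin{cases}
\cH^{\mathrm{NW}}(\alpha,t),& y/x\in(s_{\bar w},s_{\bar z}),\\
\cH^{\mathrm{hB}}(-\alpha,t),& y/x=s_{\bar w},\\
\cH^{\mathrm{hB}}(\alpha,t),& y/x=s_{\bar z}.
\end{cases}
\]
\end{cor}

In particular, the exponent $1/3$ in Theorem~\ref{thm:main} cannot be lowered for LPP. For the polymer, Theorem~\ref{thm:sources} reduces the corresponding process limits to statements about unconditioned models, which we do not pursue.

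\subsection{Proof strategy and organization}\label{sec:strategy}

The proof turns the correspondence of \cite{LLY26} between the conditioning and a critical column into an inequality at finite $N$, and then into a coupling.

In Section~\ref{sec:unconditioned}, we collect estimates for the unconditioned models and for random walk bridges.

In Section~\ref{sec:decomposition}, we express the conditional law through the values of $F$ on the north and east sides of $[1,m]\times[1,n]$ and a field of dual weights. This shows that the model with a modified column dominates the conditioned one on these sides. We deduce that the two thick segments in Figure~\ref{fig:regions} carry almost independent bridges. The dual weights are those of the Burke property \cite{BCS06,Sep12}, and the resulting boundary density is that of the top curve in the RSK or geometric RSK line ensemble; see \cite{OSZ14}. Resampling this curve up to its points of tangency follows an idea of \cite{GH22}.

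In Section~\ref{sec:proofs}, we transport the boundary values along lines of slopes $s_w$ and $s_z$ to prove Theorem~\ref{thm:main}. For the outer region, a rotation by $180$ degrees shows that the conditioned environment near the origin hardly depends on $N$. We may therefore apply Theorem~\ref{thm:main} to a much smaller rectangle, where its error is $o(N^{1/3})$.

\section{Estimates for the unconditioned models}\label{sec:unconditioned}

All points below lie in $[0,KN]^2$, with $K$ large and fixed. Unless stated otherwise, $\theta$ ranges over a fixed compact interval $\Theta\subset(0,\mu)$, as large as needed. Constants $c,C>0$ may depend on these choices. We write $|v|=i+j$.

The notation $X\le\tO(Y)$ means that, for all $\epsilon,A>0$ and large $N$, the inequality $X\le N^\epsilon Y$ holds with probability at least $1-N^{-A}$, simultaneously for all points and parameters under consideration. We write $X=\tO(Y)$ if $|X|\le\tO(Y)$. Under $\prob$, the weights are $\tO(1)$, and centered sums of $k$ consecutive weights are $\tO(k^{1/2})$.

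An $\oplus$-sum of polynomially many terms differs from their maximum by $O(\log N)$. Terms smaller than the total by a positive power of $N$ can be removed with an error smaller than every power of $N$. We call such terms \emph{negligible}. Transposing the lattice exchanges $\theta$ with $\mu-\theta$, and hence the roles of $w$ and $z$. We use this symmetry freely.

We have $\partial_\theta h_\theta(v)=\psi''(\mu-\theta)\pi_\theta(v)$. The second derivative is at least $c|v|$ on $(0,\mu)$, and at most $C|v|$ near $\Theta$. Hence
\begin{equation}\label{eq:curvature}
c\,\pi_\theta(v)^2/|v|\le h_\theta(v)-g(v)\le C\pi_\theta(v)^2/|v|.
\end{equation}
We will also use
\begin{equation}\label{eq:balance}
\sup_{y\ge0}\bigl(N^\epsilon y^{1/2}-cy^2/N\bigr)\le CN^{1/3+2\epsilon}.
\end{equation}

\subsection{Passage times}

We need the following moderate deviation bound. If $j/i$ lies in a fixed compact subset of $(0,\infty)$, then for $v=(i,j)$,
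\begin{equation}\label{eq:moderate}
\prob\bigl(|F(v)-g(v)|\ge t|v|^{1/3}\bigr)\le Ce^{-ct^{3/2}},\qquad1\le t\le|v|^{2/3}.
\end{equation}
For LPP, this follows from \cite[Theorem~2]{LR10} and the identification of $F(v)$ with the largest eigenvalue of a Laguerre ensemble \cite{Joh00}. For the polymer, see \cite[Appendix~A]{BSS24}.

For $u\le v$, let $F(u\to v)$ be the passage time from $u$ to $v$, with the weight at $u$ omitted. These quantities are superadditive, and $F(u)+F(u\to v)\le F(v)$.

\begin{lm}\label{lm:bulk}
Under $\prob$, for $u\le v$,
\begin{align}
F(u\to v)&\le h_\theta(v-u)-c\,\pi_\theta(v-u)^2/N+\tO(N^{1/3}),\label{eq:bulk-upper}\\
F(u\to v)&\ge h_\theta(v-u)-\tO(N^{1/3})\qquad\text{if }|\pi_\theta(v-u)|\le C.\label{eq:bulk-lower}
\end{align}
\end{lm}

\begin{proof}
By \eqref{eq:moderate} and a union bound, $F(u\to v)=g(v-u)+\tO(N^{1/3})$ when the slope of $v-u$ lies in a fixed compact set. The same holds trivially when $|v-u|\le N^{1/3}$. With \eqref{eq:curvature}, this proves \eqref{eq:bulk-lower}.

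For general $u\le v$, let $v'$ be a lattice point nearest to $v+N(1,s_\theta)$. The preceding estimate, in a larger box, applies to both $v'-u$ and $v'-v$. Thus
\[
F(u\to v)\le F(u\to v')-F(v\to v')\le g(v'-u)-h_\theta(v'-v)+\tO(N^{1/3}).
\]
Since $\pi_\theta(v'-u)=\pi_\theta(v-u)+O(1)$, the bound \eqref{eq:bulk-upper} follows from \eqref{eq:curvature}.
\end{proof}

\subsection{Boundary sources}

The Burke property \cite[Lemma~4.2]{BCS06}, \cite[Theorem~3.3]{Sep12} implies that the increments of $G_{\theta,\mu-\theta}$ along any fixed row are independent with law $\nu_\theta$. In particular, $\E G_{\theta,\mu-\theta}=h_\theta$.

\begin{lm}\label{lm:column}
Let $G=G_{\infty,\mu-w}$ and $\bar S_k=G(0,k)-k\lambda(\mu-w)$. For $v$ above the horizontal axis,
\begin{align}
G(v)&=h_w(v)+\bar S_{\lfloor\pi_w(v)\rfloor}+\tO(N^{1/3})&&\text{if }\pi_w(v)\ge0,\label{eq:column-walk}\\
G(v)&\le h_\theta(v)+\tO\bigl(N^{1/3}+\pi_\theta(v)_+^{1/2}\bigr)&&\text{if }\theta\ge w.\label{eq:column-upper}
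\end{align}
\end{lm}

\begin{proof}
Decompose a path at its last point $(0,k)$ on the axis. Since $\lambda(\mu-\theta)\ge\lambda(\mu-w)$ for $\theta\ge w$, the bound \eqref{eq:bulk-upper} gives
\[
G(v)\le h_\theta(v)+\max_{k\ge1}\bigl\{\bar S_k-c(\pi_\theta(v)-k)^2/N\bigr\}+\tO(N^{1/3}).
\]
Both upper bounds follow from $\bar S_k-\bar S_{k'}=\tO(|k-k'|^{1/2})$ and \eqref{eq:balance}. For the lower bound, keep only $k=\max(1,\lfloor\pi_w(v)\rfloor)$ and use \eqref{eq:bulk-lower}.
\end{proof}

\begin{lm}\label{lm:subcritical}
Fix $\delta>0$, and build $F$ and $G=G_{\beta,\gamma}$ from the same unconditioned bulk weights, with $\beta,\gamma\in\Theta\cup\{\infty\}$. If $v\in\cV$ and $\theta=\theta(v)$ satisfy $\beta\ge\theta+2\delta$ and $\gamma\ge\mu-\theta+2\delta$, then $G(v)-F(v)=\tO(N^{1/6})$.
\end{lm}

\begin{proof}
We may assume that $I:=[\theta-\delta,\theta+\delta]\subset\Theta$. For $\theta'\in I$ and $u$ on the axes, $G(u)\le h_{\theta'}(u)-c|u|+\tO(1)$. Let $r=\lfloor N^{1/2}\rfloor$. Lemma~\ref{lm:bulk} at scale $r$ gives
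\[
F(u),\ G(u)\le\min_{\theta'\in I}h_{\theta'}(u)+\tO(r^{1/3}),\qquad|u|=r.
\]
If $\theta(u)\in I$, the minimum is $g(u)$, and \eqref{eq:bulk-lower} gives the matching lower bounds. For the other points with $|u|=r$, the minimum is at most $h_\theta(u)-cr$, by uniform convexity in $\theta'$.

By \eqref{eq:bulk-upper}, paths through these other points contribute at most $g(v)-cr+\tO(N^{1/3})$ at $v$. This includes paths that follow an axis beyond distance $r$. They are negligible, since $F(v),G(v)\ge g(v)-\tO(N^{1/3})$. The remaining terms of $F(v)$ and $G(v)$ differ by $\tO(r^{1/3})$.
\end{proof}

\subsection{Random walk bridges}

A \emph{bridge} of length $l$ and total increment $y$ is a walk $S$ with $\nu_\theta$ steps, conditioned on $S_l=y$. Its density is proportional to $\prod_k\phi(S_k-S_{k-1})$, and so does not depend on $\theta$. Put $\bar S_k=S_k-k\lambda(\theta)$ and $\bar y=y-l\lambda(\theta)$.

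\begin{lm}\label{lm:bridge}
The following hold uniformly for $cN\le l\le CN$ and $|\bar y|\le N^{1/2}$.
\begin{enumerate}[(i)]
\item $\bar S_k=\tO(k^{1/2})$.
\item If $r=o(N)$, the law of the last $r$ steps is within $o(1)$ of $\nu_\theta^{\otimes r}$ in total variation.
\item There is a coupling with a standard Brownian bridge $B$ such that, with high probability,
\[
\max_k\bigl|\bar S_k-(l\psi''(\theta))^{1/2}B(k/l)\bigr|\le|\bar y|+3N^{1/3}.
\]
\end{enumerate}
\end{lm}

\begin{proof}
The density of $\nu_\theta$ is log-concave. By Efron's theorem \cite{Efr65}, the vector of steps is therefore stochastically increasing in $y$. The bridge probability of an increasing event is thus at most its free probability divided by $\prob(S_l\ge y)\ge c$, and similarly for decreasing events. This proves (i).

Let $f_k$ be the density of a sum of $k$ steps. The relative density in (ii) is $f_{l-r}(y-\Sigma)/f_l(y)$, where $\Sigma$ is the sum of the $r$ steps. By the local central limit theorem, it tends to one in probability under $\nu_\theta^{\otimes r}$. This proves (ii).

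For (iii), use \cite{KMT76} to couple the free walk with a Brownian motion $X$ of variance $\psi''(\theta)$ per unit time, so that $\max_{k\le l}|\bar S_k-X_k|=\tO(1)$. The events $\{|\bar S_l|\le N^{1/3}\}$ and $\{|X_l|\le N^{1/3}\}$ have probabilities of order $N^{-1/6}$, and their symmetric difference has probability $o(N^{-1/6})$. Given the second event, $X_t-tX_l/l$ is a Brownian bridge. Given the first, it is therefore within $o(1)$ of one in total variation, while $S$ is a mixture of bridges. Efron's monotone coupling moves the total increment to $y$ and changes each $S_k$ by at most $|\bar y|+N^{1/3}$.
\end{proof}

\section{Decomposition of the conditional law}\label{sec:decomposition}

Let $R=[1,m]\times[1,n]$ and $R^\circ=[1,m-1]\times[1,n-1]$, viewed as sets of lattice points. Then $\partial:=R\setminus R^\circ$ is the union of the north and east sides of $R$.

Let $\rho$ be the density of $\nu_\mu$, and set $F^-:=F(M)-\omega_M$. The density of $F(M)$ is $f(T)=\E\rho(T-F^-)$. Under $\prob_N$, the weights other than $\omega_M$ have density
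\begin{equation}\label{eq:conditional-density}
\rho(T-F^-)/f(T)
\end{equation}
with respect to $\prob$. This agrees with the limit of conditioning on small intervals around $T$. The weights outside $R$ keep their law and are independent of those in $R$.

Since $F(M)$ depends on $\omega_{(1,1)}$ and $\omega_M$ only through their sum, \eqref{eq:conditional-density} also holds with $(1,1)$ in place of $M$ as the omitted site. In particular, $\prob_N$ is invariant under the rotation of $R$ by $180$ degrees.

\subsection{The reversal formula}

For $v\in R^\circ$, define the dual weight $\omega^*_v$ by
\begin{equation}\label{eq:backward}
-F(v)=\omega_v^*+\bigl[(-F(v+e_1))\oplus(-F(v+e_2))\bigr].
\end{equation}
Let $F^*$ denote passage times from $(1,1)$ in the weights $\omega^*$. For $u\in\partial\setminus\{M\}$, let $u^\circ$ be its neighbor in $R^\circ$.

\begin{prop}\label{prop:reversal}
Let $m,n\ge2$ and $x=(F(u))_{u\in\partial}$. Under $\prob$, the law of $(x,\omega^*)$ is proportional to
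\begin{equation}\label{eq:reversal}
e^{-\mu x_M}\prod_{u\to u'\text{ in }\partial}\phi(x_{u'}-x_u)\prod_{u\in\partial\setminus\{M\}}\phi\bigl(x_u-F^*(u^\circ)\bigr)\ \rd x\ \nu_\mu^{\otimes R^\circ}(\rd\omega^*),
\end{equation}
where the first product is over up-right edges. The law under $\prob_N$ is obtained by setting $x_M=T$ and normalizing.
\end{prop}

\begin{proof}
The changes of variables $\omega\mapsto F\mapsto(x,\omega^*)$ are triangular and preserve Lebesgue measure. In both models,
\begin{equation}\label{eq:identities}
\phi(t-(y\oplus y'))=\phi(t-y)\phi(t-y'),\qquad(y\oplus y')-((-y)\oplus(-y'))=y+y'.
\end{equation}
The second identity gives
\[
\omega_{v+e_1+e_2}-\omega^*_v=F(v+e_1+e_2)-F(v+e_1)-F(v+e_2)+F(v).
\]
Sum over $v\in R^\circ$ and add the weights in the first row and column, whose total is $F(m,1)+F(1,n)-F(1,1)$. This yields $\sum_R\omega_v=x_M+\sum_{R^\circ}\omega^*_v$. Applying the first identity twice,
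\[
\prod_{v\in R}\phi(\omega_v)=\phi(F(1,1))\prod_{u\to u'\text{ in }R}\phi(F(u')-F(u))
=\phi(F(1,1))\prod_{v\in R^\circ}\phi(\omega^*_v)\prod_{u\to u'\text{ in }\partial}\phi(x_{u'}-x_u).
\]
Finally, iterating \eqref{eq:backward} gives $-F(1,1)=\bigoplus_{u\in\partial\setminus\{M\}}(F^*(u^\circ)-x_u)$. By \eqref{eq:identities}, $\phi(F(1,1))$ is the second product in \eqref{eq:reversal}.
\end{proof}

\subsection{Comparison inequalities}

A nonnegative function $q$ on $\R^d$ is called $\mathrm{MTP}_2$ if $q(x)q(y)\le q(x\wedge y)q(x\vee y)$. We use two facts from \cite{KR80}. Products and marginals of $\mathrm{MTP}_2$ functions are $\mathrm{MTP}_2$. Also, if two probability densities satisfy
\begin{equation}\label{eq:holley}
q_1(x)q_2(y)\le q_1(x\wedge y)q_2(x\vee y),
\end{equation}
then $q_1$ is stochastically dominated by $q_2$. Products and marginals also preserve log-concavity \cite{Pre73}.

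\begin{lm}\label{lm:mtp}
The density $q$ of $x=(F(u))_{u\in\partial}$ under $\prob$ is log-concave and $\mathrm{MTP}_2$.
\end{lm}

\begin{proof}
Since $\phi$ is log-concave, $(y,y')\mapsto\phi(y-y')$ has both properties. This settles the case $\min(m,n)=1$, where $x$ is a random walk. In general, the products in \eqref{eq:reversal} involve $\omega^*$ only through the values of $F^*$ on the north and east sides of $R^\circ$. By induction, the density of these values under $\nu_\mu^{\otimes R^\circ}$ has both properties. Multiply by the other factors and integrate these values out.
\end{proof}

Let $\prob^+$ be the unconditioned model whose first column has law $\nu_{\mu-w}$. Under $\prob^+$, the field $F$ has the law of $G_{\infty,\mu-w}(\,\cdot-e_1)$.

\begin{lm}\label{lm:comparison}
For large $N$, the following hold.
\begin{enumerate}[(i)]
\item $f(T)\ge c\,\prob(F(M)>T)$, and $\prob(F(M)>T+y\mid F(M)>T)\le e^{-cy}$ for $y\ge0$.
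\item If an event $E$ is decreasing in the weights and involves at most one of $\omega_{(1,1)}$ and $\omega_M$, then $\prob_N(E)\le C\prob(E)$.
\item If $E$ is an increasing event of $(F(u))_{u\in\partial}$, then $\prob_N(E)\le3\prob^+(E)$.
\item Under $\prob_N$, the law of $\omega^*$ is stochastically dominated by $\nu_\mu^{\otimes R^\circ}$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) By Lemma~\ref{lm:mtp}, $f$ is log-concave, so $H(t)=-\log\prob(F(M)>t)$ is convex. By \eqref{eq:moderate}, $H(g(M)-N)\le1$ and $H(T)\ge cN$. Hence $H'\ge c$ on $[T,\infty)$.

(ii) Since $\phi$ is nondecreasing,
\begin{equation}\label{eq:hazard}
\rho(y)\le\mu\,\nu_\mu((y,\infty)).
\end{equation}
Use \eqref{eq:conditional-density} at a corner that $E$ does not involve. This gives $\prob_N(E)\le\mu\,\prob(E,\,F(M)>T)/f(T)$. Now apply the Harris inequality and (i).

(iii) The density of $x$ under $\prob^+$ is proportional to $e^{wx_{(1,n)}}q(x)$. For $t\ge T$, Lemma~\ref{lm:mtp} shows that \eqref{eq:holley} holds for the laws of $x$ under $\prob_N$ and under $\prob^+(\,\cdot\mid x_M=t)$. Averaging over $t$ gives $\prob_N(E)\le\prob^+(E\mid F(M)\ge T)$. Since $h_w(M)=T$ and $\pi_w(M)\ge cN$, the estimate \eqref{eq:column-walk} and the central limit theorem give $\prob^+(F(M)\ge T)\to1/2$.

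(iv) Given $x$, the density of $\omega^*$ in \eqref{eq:reversal} is decreasing. Apply the Harris inequality.
\end{proof}

\begin{prop}\label{prop:apriori}
Under $\prob_N$, the bound \eqref{eq:bulk-lower} holds, and
\begin{align}
F(v)&\ge h_\theta(v)-\tO(N^{1/3})&&\text{if }|\pi_\theta(v)|\le C\text{ and }v\not\ge M,\label{eq:apriori-lower}\\
F(v)&\le h_\theta(v)+\tO\bigl(N^{1/3}+\pi_\theta(v)_+^{1/2}\bigr)&&\text{if }\theta\ge w.\label{eq:apriori-upper}
\end{align}
In particular, by symmetry,
\begin{equation}\label{eq:crude}
F(v)\le\min\{h_w(v),h_z(v)\}+\tO(N^{1/2}).
\end{equation}
\end{prop}

\begin{proof}
The lower bounds follow from Lemma~\ref{lm:comparison}(ii), because \eqref{eq:bulk-lower} does not involve $\omega_{(1,1)}$ and \eqref{eq:apriori-lower} does not involve $\omega_M$.

For $v\in\partial$, the bound \eqref{eq:apriori-upper} follows from Lemma~\ref{lm:comparison}(iii) and \eqref{eq:column-upper}. For $v\in R^\circ$, choose $u\in\partial$ with $u\ge v$ and $|\pi_\theta(u-v)|\le C$. Then use $F(v)\le F(u)-F(v\to u)$ and \eqref{eq:bulk-lower}. For $v\notin R$, decompose a path at its last point $u\in\partial$. The rest of the path sees unconditioned weights, so \eqref{eq:bulk-upper} applies to it. We conclude by \eqref{eq:balance} and $\pi_\theta(u)_+^{1/2}\le\pi_\theta(v)_+^{1/2}+|\pi_\theta(v-u)|^{1/2}$.
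\end{proof}

\subsection{Resampling and proof of Theorem~\ref{thm:sources}(iii)}\label{sec:resampling}

Fix $\kappa\in(0,1/10)$, and put
\[
W=N^{2/3+\kappa},\qquad j_*=\lfloor s_wm\rfloor,\qquad j_0=\lceil s_wm+W\rceil,\qquad i_0=\lceil n/s_z+W\rceil.
\]
Call the following variables \emph{free}: $x_{(m,j)}$ for $j_0<j<n$, $x_{(i,n)}$ for $i_0<i<m$, and $\omega^*_{(i,j)}$ for $i>i_0$, $j>j_0$. Let $\cG$ be generated by the other coordinates of $(x,\omega^*)$.

Define $\widetilde\prob_N$ to agree with $\prob_N$ on $\cG$. Given $\cG$, it fills in the two boundary segments by independent bridges, and the free dual weights by independent $\nu_\mu$ variables.

\begin{prop}\label{prop:resampling}
Under $\prob_N$,
\begin{equation}\label{eq:endpoint}
F(m,j)=h_w(m,j)+\tO(W^{1/2}),\qquad j_*\le j\le j_0,
\end{equation}
and the symmetric estimate holds on the north side. Moreover, the total variation distance between $\prob_N$ and $\widetilde\prob_N$ tends to zero.
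\end{prop}

\begin{proof}
Proposition~\ref{prop:apriori} gives the upper bound in \eqref{eq:endpoint}, and also $F(m,j_*)=h_w(m,j_*)+\tO(N^{1/3})$. Condition on all coordinates of $(x,\omega^*)$ except $x_{(m,j)}$, $j_*<j<n$. By \eqref{eq:reversal}, these form a bridge from $F(m,j_*)$ to $T=h_w(M)$, reweighted by an increasing function. The bridge density is $\mathrm{MTP}_2$, so by \eqref{eq:holley} the reweighted law dominates the bridge. Lemma~\ref{lm:bridge}(i), with parameter $\mu-w$, gives the lower bound in \eqref{eq:endpoint}.

The factors $\phi(x_u-F^*(u^\circ))$ with $x_u$ not free are $\cG$-measurable. Thus \eqref{eq:reversal} gives
\[
\frac{\rd\prob_N}{\rd\widetilde\prob_N}=\frac{\Psi}{\widetilde\E_N[\Psi\mid\cG]}\ge\Psi,\qquad
\Psi:=\prod_{x_u\text{ free}}\phi\bigl(x_u-F^*(u^\circ)\bigr)\in[0,1].
\]
The total variation distance is therefore at most $\widetilde\E_N(1-\Psi)$.

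By Lemma~\ref{lm:comparison}(iv), $\omega^*$ is dominated by independent $\nu_\mu$ weights under $\widetilde\prob_N$ as well. Let $u=(m,j)$ with $j_0<j<n$, and write $y=\pi_w(u)\ge W$. By \eqref{eq:bulk-upper}, \eqref{eq:endpoint}, and Lemma~\ref{lm:bridge}(i), under $\widetilde\prob_N$,
\[
F^*(u^\circ)\le h_w(u)-cy^2/N+\tO(N^{1/3}),\qquad x_u\ge h_w(u)-\tO(y^{1/2}).
\]
Since $y^2/N\ge N^{3\kappa/2}y^{1/2}$, with high probability $x_u-F^*(u^\circ)\ge N^{1/3}$ for all these $u$. The north side is symmetric. On this event, $\Psi\ge1-CNe^{-N^{1/3}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sources}(iii)]
By Proposition~\ref{prop:resampling} and Lemma~\ref{lm:bridge}(ii), the following holds up to $o(1)$ in total variation. The last $r$ increments on the north side, the last $r$ increments on the east side, and the dual weights in $[m-r,m-1]\times[n-r,n-1]$ are all independent, with laws $\nu_z$, $\nu_{\mu-w}$, and $\nu_\mu$. By \eqref{eq:backward}, $v\mapsto T-F(M-v)$ is the passage time built from these variables.
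\end{proof}

\section{Asymptotic analysis and proofs of the main results}\label{sec:proofs}

When two laws are within $o(1)$ in total variation, we couple them to agree with high probability. Couplings of parts of an environment are extended to the whole by conditional distributions.

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $\kappa<\epsilon$ in Section~\ref{sec:resampling}. Write $X\lesssim Y$ if, with high probability, $X\le Y+CN^{1/3+\kappa}$ at all points under consideration. Write $X\approx Y$ if also $Y\lesssim X$.

\medskip\noindent\emph{The north and east sides.}
Under $\widetilde\prob_N$ and given $\cG$, apply Lemma~\ref{lm:bridge}(iii) independently to the two bridges. The conditional law of the resulting pair $(B_+,B_-)$ does not depend on $\cG$, so $B_+$ and $B_-$ are independent standard Brownian bridges. We have
\begin{equation}\label{eq:modulus}
\sigma_+\bigl|B_+(\tau_+(v))-B_+(\tau_+(u))\bigr|\le\tO\bigl(1+|\pi_w(v-u)|^{1/2}\bigr),
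\end{equation}
and likewise for $B_-$.

The east bridge has length $l=\pi_w(M)+O(W)$. Also, $\sigma_+^2=\pi_w(M)\psi''(\mu-w)$ and $(j-j_0)/l=\tau_+(m,j)+O(W/N)$. Proposition~\ref{prop:resampling} and \eqref{eq:modulus} therefore give, under $\prob_N$,
\begin{equation}\label{eq:sides}
F\approx\Phi_+\ \text{ on the east side where }\tau_+\ge0,\qquad
F\approx\Phi_-\ \text{ on the north side where }\tau_-\ge0.
\end{equation}
By \eqref{eq:apriori-upper}, the upper bounds in \eqref{eq:sides} extend to the whole of the respective sides.

For $u=(m-k,n)$, we have $\tau_+(u)\ge1$ and $h_w(u)-h_z(u)\ge ck$. Hence $\Phi_+(u)-\Phi_-(u)\ge ck-\tO(1+k^{1/2})$, so $\Phi_-\lesssim\Phi_+$ on the north side. With the symmetric statement, we obtain
\begin{equation}\label{eq:sides-upper}
F\lesssim\min\{\Phi_+,\Phi_-\}\qquad\text{on }\partial.
\end{equation}

\noindent\emph{The upper bound.}
By \eqref{eq:modulus} and \eqref{eq:balance}, any passage times $P(u\to v)$ that satisfy \eqref{eq:bulk-upper} also satisfy
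\begin{equation}\label{eq:transport}
P(u\to v)\lesssim\Phi_\pm(v)-\Phi_\pm(u).
\end{equation}
This implication requires no independence between $P$ and $B_\pm$. It applies to paths in the weights outside $R$ and, by Lemma~\ref{lm:comparison}(iv), to paths in the dual weights. In the other direction, \eqref{eq:bulk-lower} holds under $\prob_N$, so
\begin{equation}\label{eq:characteristic}
\Phi_+(v)-\Phi_+(u)\lesssim F(u\to v)\le F(v)-F(u)\qquad\text{if }u\le v,\ |\pi_w(v-u)|\le C.
\end{equation}

From a point of $R$, follow the line of slope $s_w$ forward to $\partial$. Then \eqref{eq:characteristic} and \eqref{eq:sides-upper} give $F\lesssim\Phi_+$ on $R$. Outside $R$, the same bound follows from \eqref{eq:transport} and \eqref{eq:sides-upper}, by decomposing at the last point in $\partial$. By symmetry, $F\lesssim\min\{\Phi_+,\Phi_-\}$ on $[1,KN]^2$.

\medskip\noindent\emph{The lower bound.}
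Let $v$ lie in the middle region. Suppose first that $v\notin R$ and, by symmetry, that $0\le\tau_+(v)\le1$. Then the first coordinate of $v$ exceeds $m$, and the line of slope $s_w$ through $v$ meets the east side at a point with $\tau_+\ge0$. Thus \eqref{eq:sides} and \eqref{eq:characteristic} give $\Phi_+(v)\lesssim F(v)$.

If $v\in\partial$, use \eqref{eq:sides}. Otherwise, $v$ belongs to $\Delta:=R^\circ\cap\{\tau_+\ge0,\ \tau_-\ge0\}$. Iterating \eqref{eq:backward} until the first exit from $\Delta$ gives
\[
-F(v)=\bigoplus_u\bigl[P(v\to u)-F(u)\bigr].
\]
Here $u$ runs over the exit points, and $P(v\to u)$ is the dual passage time over paths in $\Delta$, with no weight at $u$. Each exit point is either covered by \eqref{eq:sides} or lies within a bounded distance of one of the rays $\{\tau_\pm=0\}$. In the second case, \eqref{eq:apriori-lower} applies. So for each $u$ we have $\Phi_\pm(u)\lesssim F(u)$ for one choice of sign. By \eqref{eq:transport} with that sign, the corresponding term is $\lesssim-\Phi_\pm(v)$. Hence $\min\{\Phi_+(v),\Phi_-(v)\}\lesssim F(v)$.\qed

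\subsection{Proof of Theorem~\ref{thm:sources}(i)}

Write $G=G_{\infty,\mu-w}$ and $r=\lfloor N^{0.72}\rfloor$. Define the sets of lattice points
\[
\cW:=[1,r]\times[1,s_wr+N^{0.7}],\qquad D:=\{(i,j)\in[1,KN]^2:\ i>r,\ \pi_w(i,j)\le N^{0.7}\}.
\]
We show that the conditioning does not affect $D$, and then determine $F$ on the east side of $\cW$.

\begin{lm}\label{lm:decoupling}
Up to $o(1)$ in total variation, under $\prob_N$ the weights in $D$ are independent with law $\nu_\mu$, and are independent of the weights in $\cW$.
\end{lm}

\begin{proof}
Write $F^-=A\oplus A'$, where $A$ accounts for the paths that avoid $D$ and $A'$ for those that meet it. By \eqref{eq:crude} and rotation invariance, for $u\in D\cap R$,
\[
F(u)+F(u\to M)\le h_w(u)+h_z(M-u)+\tO(N^{1/2})=T-(h_z-h_w)(u)+\tO(N^{1/2}).
\]
The linear function $h_z-h_w$ vanishes at $M$ and is positive at $e_1$. Since $s_w\le n/m-c$, it is at least $cr$ on $D$. Thus the event $E=\{A'\le F^--N^{1/2}\}$, which does not involve $\omega_M$, has high probability under $\prob_N$. This remains true if $T$ is changed by any bounded sequence. By Lemma~\ref{lm:comparison}(i), it follows that $\prob(E^c\mid F(M)>T)\to0$.

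On $E$, we have $F^-=A$ for LPP. For the polymer, $0\le F^--A\le2e^{-\sqrt N}$ on $E$, and $|\rho'(y)|=|e^{-y}-\mu|\rho(y)\le C\nu_\mu((y,\infty))$. On $E^c$, we use \eqref{eq:hazard} and $A\le F^-$. In both models,
\[
\E\bigl|\rho(T-F^-)-\rho(T-A)\bigr|\le Ce^{-\sqrt N}\prob(F(M)>T)+2\mu\,\prob(E^c,\,F(M)>T)=o(f(T)).
\]
So the density \eqref{eq:conditional-density} is within $o(1)$ in $L^1$ of a function that does not involve the weights in $D$.
\end{proof}

Fix $\theta_1<\mu$ such that $\theta_1\ge\max\{w,\theta(v)\}+c$ for all $v\in\cV$. Let $J$ be the set of points $(r,j)\in\cW$ with $j\ge s_{\theta_1}r$.

\begin{lm}\label{lm:window}
The weights in $\cW$ under $\prob_N$ can be coupled with $G$ so that, with high probability, $|F-G|\le N^{0.249}$ on $J$.
\end{lm}

\begin{proof}
Put $N'=N^{0.74}$, $M'=\lceil N'M/N\rceil$, and $T'=N'T/N$. Let $\prob'=\prob(\,\cdot\mid F(M')=T')$. Its parameters satisfy $(z',w')=(z,w)+O(1/N')$.

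The weights in a box of side $Cr$ with northeast corner $M$ are a fixed function of the field in Theorem~\ref{thm:sources}(iii), taken on a slightly larger box. The same holds at $M'$ under $\prob'$, and $r=o(N')$. On such a box, the laws of $G_{z,\mu-w}$ and $G_{z',\mu-w'}$ have relative entropy $O(r/N'^2)=o(1)$. After rotating both rectangles, we conclude that the laws of the weights in $\cW$ under $\prob_N$ and $\prob'$ are within $o(1)$ in total variation.

We may therefore work under $\prob'$ and use all previous estimates at scale $N'$, where $N'^{1/3}\le N^{0.247}$. Replacing $w'$ by $w$ changes $h_{w'}$ and $\pi_{w'}$ on $\cW$ by $O(1)$.

If $u\in J$ and $\pi_w(u)\le0$, then $\theta(u)\in[w,\theta_1]$. Proposition~\ref{prop:apriori} and Lemmas~\ref{lm:bulk} and~\ref{lm:column} show that both $F(u)$ and $G(u)$ equal $g(u)+\tO(N'^{1/3})$.

If $u\in J$ and $\pi_w(u)\ge0$, apply Theorem~\ref{thm:main} to $\prob'$. Since $h_z(u)-h_w(u)\ge cr$, the minimum there is attained by $\Phi_+$. Thus, with high probability,
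\[
F(u)=h_w(u)+X(\pi_w(u))+O(N^{0.248}),
\]
where $X$ is a Brownian bridge of length $\pi_{w'}(M')\ge cN'$ and variance $\psi''(\mu-w')$ per unit time. Only times up to $N^{0.7}=o(N')$ occur. On this interval, $X$ is within $o(1)$ of a Brownian motion in total variation. After multiplication by $1+O(1/N')$, this motion can be coupled with the walk $\bar S$ of Lemma~\ref{lm:column}, with error $\tO(1)$ \cite{KMT76}. The claim follows from \eqref{eq:column-walk} at scale $N'$.
\end{proof}

The values of $G$ on $J$ do not involve the weights in $D$. By the two lemmas, we can therefore couple $F$ and $G$ so that, with high probability, they use the same weights in $D$ and differ by at most $N^{0.249}$ on $J$.

Let $v\in\cV$ with $\tau_+(v)\le KN^{-1/3}$, and put $\theta=\max\{w,\theta(v)\}$. Then $v\in D$, $v\not\ge M$, and $0\le\pi_\theta(v)\le CN^{2/3}$. By \eqref{eq:curvature}, \eqref{eq:bulk-lower}, and \eqref{eq:apriori-lower},
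\begin{equation}\label{eq:total}
F(v),\ G(v)\ge h_\theta(v)-\tO(N^{1/3}).
\end{equation}
Decomposing at the last point $u$ outside $D$, we obtain
\[
F(v)=\bigoplus_u\bigl[F(u)+P(u\to v)\bigr],\qquad G(v)=\bigoplus_u\bigl[G(u)+P(u\to v)\bigr],
\]
where $P$ uses only weights in $D$ and satisfies \eqref{eq:bulk-upper}. There are two kinds of points $u\notin J$. For each, we bound $F(u)$ and $G(u)$ by \eqref{eq:apriori-upper} and \eqref{eq:column-upper}.

If $\pi_w(u)>N^{0.7}$, then $y:=\pi_\theta(u)>N^{0.7}$ as well. The term is at most
\[
h_\theta(v)+\tO(y^{1/2})-cy^2/N\le h_\theta(v)-N^{0.39}.
\]
Otherwise, $u=(r,j)$ with $\pi_{\theta_1}(u)<0$. The map $\theta'\mapsto h_{\theta'}(u)$ is decreasing on $[\theta,\theta_1]$ and has second derivative at least $cr$. The term is therefore at most
\[
h_{\theta_1}(u)+h_\theta(v-u)+\tO(N^{1/3})\le h_\theta(v)-cr.
\]
By \eqref{eq:total}, both kinds are negligible. The terms with $u\in J$ differ by at most $N^{0.249}$. This proves the first assertion, and the second follows by symmetry.\qed

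\subsection{Proof of Theorem~\ref{thm:sources}(ii)}

Put $r=\lfloor N^{0.8}\rfloor$ and $r_1=\lfloor N^{0.9}\rfloor$. By part (iii), we may assume that the last $r_1$ increments on the east and north sides are independent, with laws $\nu_{\mu-w}$ and $\nu_z$.

Define a field $F^{\mathrm{st}}$ on $[m,m+r]\times[n-r_1,n]$ as follows. It equals $F$ on the west side, has fresh independent $\nu_w$ increments on the south side, and satisfies the passage time recursion with the weights $\omega$ elsewhere. By the Burke property, $i\mapsto F^{\mathrm{st}}(m+i,n)-T$ is a walk with $\nu_w$ steps.

Let $v=(m+i,n)$ with $1\le i\le r$. The paths that leave column $m$ above height $n-r_1$ contribute equally to $F(v)$ and $F^{\mathrm{st}}(v)$. By \eqref{eq:bulk-lower}, this contribution is at least $h_w(v)-\tO(N^{1/2})$. All other terms start from a point $u$ with $\pi_w(v-u)\ge r_1/2$, at which the field is at most $h_w(u)+\tO(N^{1/2})$. For $F$, the last bound is \eqref{eq:crude}. By \eqref{eq:bulk-upper}, these terms are at most $h_w(v)-cN^{0.8}$, and are negligible.

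The transposed construction gives a walk with $\nu_{\mu-z}$ steps above $M$. The two walks and the weights in $M+\Z_{\ge1}^2$ are independent, since they use disjoint sets of independent variables. Extend the walks by fresh steps, and use them with these weights to define $G=G_{w,\mu-z}$. With high probability, $|F(M+u)-T-G(u)|\le1/2$ for all $u$ on the axes with $|u|\le r$.

Now let $v$ be as in the statement, and let $\theta$ be the point of $[z,w]$ nearest to $\theta(v)$. Then $|\pi_\theta(v)|\le CN^{2/3}$. Decompose $F(M+v)-T$ and $G(v)$ at the last point on the axes through $M$ and through the origin, respectively. Write this point as $M+u$ or $u$. The term $u=e_1$ is at least $h_\theta(v)-\tO(N^{1/3})$.

Since $\theta\in[z,w]$, we have $\min\{h_w(u),h_z(u)\}\le h_\theta(u)$ on the axes. By \eqref{eq:crude}, both $F(M+u)-T$ and $G(u)$ are at most $h_\theta(u)+\tO(N^{1/2})$ there. If $|u|>r$, then $|\pi_\theta(v-u)|\ge cr$, and \eqref{eq:bulk-upper} bounds the corresponding terms by $h_\theta(v)-cN^{0.6}$. These are negligible, and the remaining terms differ by at most $1/2$.\qed

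\subsection{Proofs of Corollaries~\ref{cor:conjecture} and~\ref{cor:fixed-point}}

By Lemma~\ref{lm:comparison}(i), conditioning on $\{F(M)>T\}$ gives a mixture of the conditionings $\{F(M)=T+y\}$ with $y$ tight. It therefore suffices to treat $\prob_N$. Note that $(z,w)=(\bar z,\bar w)+O(1/N)$.

\begin{proof}[Proof of Corollary~\ref{cor:conjecture}]
Part (b) follows from Theorem~\ref{thm:main} and the continuity of $B_\pm$, since $h_{\bar w}<h_{\bar z}$ below the line $\R(a,b)$ and $h_{\bar z}<h_{\bar w}$ above it.

In part (a), $\theta(p')\in(\bar z,\bar w)$. In part (c), we may assume by symmetry that $\theta(p)>\bar w$. In either case, the sources in Theorem~\ref{thm:sources} satisfy the hypothesis of Lemma~\ref{lm:subcritical}. Thus $F(Np)-T$ in (a), and $F(Np)$ in (c), differ by $o(N^{1/3})$ from an unconditioned passage time to $Np'+O(1)$ or $Np+O(1)$. With the stated centering and scaling, the latter converges to the GUE Tracy--Widom law by \cite[Theorem~1.6]{Joh00} and \cite[Theorem~1.2]{BCD21}.
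\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed-point}]
By \cite[Section~13]{DV21}, the unconditioned passage times from $v_N(\alpha',t')$ to $v_N(\alpha,t)$, centered by $(t-t')Ng(p)$ and divided by $\chi(p)N^{1/3}$, converge in law to $\mathcal L(\alpha',t';\alpha,t)$, uniformly on compact subsets of $\{t'<t\}$. Together with Theorem~\ref{thm:sources} and Lemma~\ref{lm:subcritical}, this gives the narrow-wedge limits.

On the boundary of the inner region, write $G_{w,1-z}=\max\{G_{w,\infty},G_{\infty,1-z}\}$. Lemma~\ref{lm:subcritical} applies to one of the two terms, and the other dominates the passage time without sources. So only one source matters. By symmetry, all four boundary cases reduce to $G=G_{\infty,1-\theta}$ with $\theta=\theta(p)+O(1/N)$. We identify its limit as in \cite[Section~2.2.1]{LLY26}.

Restrict the exit point $(0,k)$ to $k\le AN^{2/3}$. This point equals $v_N(-s,o(1))$, where $k=2sN^{2/3}\chi(p)^2(1-\theta(p))^2$. By Donsker's theorem and independence, the rescaled restricted fields converge jointly to the supremum defining $\cH^{\mathrm{hB}}$, taken over a bounded interval that exhausts $[0,\infty)$ as $A\to\infty$.

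We remove the restriction by the change of parameter in \cite{BCS06}. Let $v=v_N(\alpha,t)$ and $\theta'=\theta+N^{-1/3}$. Build $G'=G_{\theta',1-\theta'}$ from the same bulk weights, multiplying the column weights of $G$ by $(1-\theta)/(1-\theta')$. Let $F^0$ be the passage time without sources. Then $G'\ge G\ge F^0$. The Burke property, \eqref{eq:curvature}, and \eqref{eq:moderate} give
\[
\E\bigl[G'(v)-F^0(v)\bigr]\le CN^{1/3}.
\]
If the maximizing path of $G(v)$ exits beyond $AN^{2/3}$, then $G'(v)-G(v)\ge cN^{-1/3}G(0,\lfloor AN^{2/3}\rfloor)$. With high probability, the right-hand side exceeds $c'AN^{1/3}$. By Markov's inequality, such an exit has probability at most $C/A+o(1)$. Letting $A\to\infty$ completes the proof.
\end{proof}

\end{document}
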